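\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand\ed{\mathrm{ed}}
\newcommand\dist{\mathrm{dist}}
\newcommand\ov{\mathrm{ov}}
\newcommand\bp{\mathbf{p}}
\newcommand\cB{{\mathcal B}}
\newcommand\cT{{\mathcal T}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}

\title{Symmetrization and the edit distance function of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $F$, the edit distance function $\ed_F(p)$ is the limiting proportion of pairs that have to be changed in $G(N,p)$ in order to obtain a graph with no induced copy of $F$. Martin conjectured an asymptotic formula for this function when $F=G(n,p_0)$ is itself random. Martin and Riasanovsky proved it when $0.382\le p_0\le 0.618$, and for a restricted range of $p$ otherwise.

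We prove the conjecture in full and also determine the second-order term. For every fixed $0<p_0<1$, with high probability
\[\ed_F(p)=\frac{2\log n-2\log\log n+O(1)}{n}\,\min\left\{\frac{p}{-\log(1-p_0)},\frac{1-p}{-\log p_0}\right\}\]
for all $p\in[0,1]$ simultaneously. We extend the result to $p_0=n^{-o(1)}$ and to any fixed number of colors, and we prove a stability version. The proof uses Zykov symmetrization to reduce the problem to an embedding theorem under a maximum degree condition.
\end{abstract}

\section{Introduction}

A basic extremal question about a hereditary graph property is how far a graph can be from having it. Let $F$ be a graph and $G$ be an $N$-vertex graph. We write $\dist(G,F)$ for the smallest number of edge deletions and additions that turn $G$ into a graph with no induced copy of $F$, divided by $\binom N2$. The study of this quantity goes back to Axenovich, K\'ezdy and Martin \cite{akm} and to Alon and Stav \cite{as1,as2}. The \textit{edit distance function} of $F$ is
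\[\ed_F(p)=\lim_{N\to\infty}\EE\,\dist(G(N,p),F).\]
Balogh and Martin \cite{bm} showed that this is also the asymptotically largest distance among all graphs of edge density $p$. We refer to \cite{martin} for a survey.

There are two obvious ways to edit. We may split the vertices into $\chi(F)-1$ classes and delete the edges inside the classes, or we may split them into $\chi(\overline F)-1$ classes and add the missing edges inside the classes. Hence
\[\ed_F(p)\le\min\left\{\frac p{\chi(F)-1},\frac{1-p}{\chi(\overline F)-1}\right\}.\]
For particular graphs $F$ one can often do much better. Martin \cite{martin} conjectured that for a random graph these two ways are asymptotically optimal. In view of Bollob\'as's theorem on the chromatic number \cite{boll}, the conjecture says the following. If $0<p_0<1$ is fixed, $A=-\log(1-p_0)$, $B=-\log p_0$ and $F=G(n,p_0)$, then with high probability
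\begin{equation}\label{conj}
\ed_F(p)=(1+o(1))\,\frac{2\log n}{n}\,\min\left\{\frac pA,\frac{1-p}B\right\}.
\end{equation}
Here and below, logarithms are natural, and ``with high probability'' refers to $n\to\infty$. The limit in $N$ is always taken first, with $F$ fixed.

The case $p_0=1/2$ is due to Alon and Stav \cite{as2}. The strongest earlier result we know of is by Martin and Riasanovsky \cite{mr}. They proved (\ref{conj}) for every $p$ when $1-1/\varphi\le p_0\le 1/\varphi$, where $\varphi$ is the golden ratio. For the other values of $p_0$ they proved it on an interval of values of $p$ containing $[1/3,2/3]$. They use the structure of the optimal editing schemes, which in this range can be cut into pieces of bounded size. The right-hand side of (\ref{conj}) is maximized at $p^*=A/(A+B)$, and this point lies outside $[1/3,2/3]$ exactly when $p_0$ lies outside $[1-1/\varphi,1/\varphi]$.

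We settle the conjecture in a stronger form. Throughout the paper we write
\[\ell=2\log n-2\log\log n.\]

\begin{theorem}\label{main}
Let $p_0=p_0(n)\in(0,1)$, let $A=-\log(1-p_0)$ and $B=-\log p_0$, and assume that $b:=\max\{A,B\}=o(\log n)$. Then with high probability $F=G(n,p_0)$ satisfies
\[\ed_F(p)=\frac{\ell+O(b)}{n}\,\min\left\{\frac pA,\frac{1-p}B\right\}\]
for every $p\in[0,1]$. The implied constant is absolute.
\end{theorem}

For fixed $p_0$, this matches the precision of McDiarmid's estimate \cite{mcd} for the chromatic number.

Our approach comes from a paper of Gerbner and Hama Karim \cite{ghk} on generalized Tur\'an problems, so let us recall their idea. To \textit{symmetrize} a vertex $u$ to a vertex $v$ means to turn $u$ into a copy of $v$. Zykov \cite{zykov} repeated this step until he reached a complete multipartite graph. Gerbner and Hama Karim, building on \cite{mnnrw}, also use it in a more economical way. They work in a family of graphs that is closed under symmetrization, and they only symmetrize vertices of bad degree to a best vertex. Every such step improves the objective. When no step is left, the graph satisfies a degree condition, and a theorem that needs this condition can be applied.

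We do the same with the constraints that a graph without induced $F$ has to obey. The edit distance only controls the \textit{average} amount of constraint at a vertex. Symmetrization turns this into a bound on the \textit{maximum}, with a bounded additive loss when $p_0$ is fixed. We then show that a random graph can satisfy every system of constraints with this degree bound. No other information on the optimal editing schemes is needed.

The argument works for any number of colors, in the setting of Axenovich and Martin \cite{am}. A \textit{coloring} assigns an element of $[r]$ to each pair of vertices. It is \textit{$F$-free} if no set of its vertices spans a coloring isomorphic to $F$. For a probability vector $\bp=(p_1,\dots,p_r)$, the random coloring $G(N,\bp)$ gives each pair color $i$ with probability $p_i$, independently. Now $\dist(G,F)$ is the smallest proportion of pairs that have to be recolored to make $G$ $F$-free, and $\ed_F(\bp)=\lim_N\EE\,\dist(G(N,\bp),F)$. The limit exists, because deleting a random vertex shows that the expectation is non-decreasing in $N$.

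We fix $r\ge2$, and we draw $F$ from $G(n,\rho)$, where $\rho=\rho(n)$ is a positive probability vector. A \textit{list} is a non-empty set $S\subseteq[r]$. Let $\rho(S)=\sum_{i\in S}\rho_i$, define $\bp(S)$ in the same way, and put
\[w(S)=-\log\rho(S),\qquad b=\max_i\log\frac1{\rho_i},\qquad m(\bp)=\min_{\emptyset\ne S\subsetneq[r]}\frac{1-\bp(S)}{w(S)}.\]

\begin{theorem}\label{colors}
If $b=o(\log n)$, then with high probability $F=G(n,\rho)$ satisfies
\[\frac{\ell-42b}{n}\,m(\bp)\le\ed_F(\bp)\le\frac{\ell+9b}{n}\,m(\bp)\]
for every probability vector $\bp$.
\end{theorem}

Theorem \ref{main} is the case where the colors are ``edge'' and ``non-edge''.

Next we describe the almost optimal ways of editing. A sequence of graphs $G_N$ with $|V(G_N)|=N$ is \textit{$p$-quasirandom} if its edge density tends to $p$ and its homomorphism density of $C_4$ tends to $p^4$. A sequence of colorings is \textit{$\bp$-quasirandom} if color $i$ forms a $p_i$-quasirandom sequence for each $i$. Random graphs and random colorings have these properties almost surely.

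\begin{theorem}\label{stab}
Under the assumptions of Theorem \ref{main}, with high probability $F$ has the following property. Let $0<p<1$ and let $G_N$ be $p$-quasirandom. Assume that deleting $x_N\binom N2$ edges from $G_N$ and adding $y_N\binom N2$ edges gives a graph with no induced $F$. Then
\[\liminf_{N\to\infty}\left(\frac Ap\,x_N+\frac B{1-p}\,y_N\right)\ge\frac{\ell-42b}{n}.\]
Moreover, if $p<p^*$ and $x_N+y_N\le(1+\delta)\ed_F(p)$ for every large $N$, then
\[\limsup_{N\to\infty}y_N\le\frac1\kappa\left(\delta+\frac{51b}{\ell}\right)\ed_F(p),\qquad\text{where }\kappa=1-\frac{pB}{(1-p)A}>0.\]
\end{theorem}

Thus for fixed $p_0$ and fixed $p<p^*$, an almost optimal editing consists almost entirely of deletions. Taking complements, for $p>p^*$ it consists almost entirely of additions.

Finally, we state the embedding theorem that we apply after symmetrization. A \textit{template} $T$ assigns a list $T(uv)$ to each pair of its vertices. The \textit{weight} of the pair is $w(T(uv))$. The \textit{weighted degree} $d_T(v)$ is the total weight of the pairs containing $v$, and $w(T)$ is the total weight of all pairs. A \textit{placement} of $F$ is an injection $\sigma:V(F)\to V(T)$. It \textit{violates} a pair $uv$ if the color of $uv$ in $F$ is not in $T(\sigma(u)\sigma(v))$. We say that $F$ \textit{fits} into $T$ if some placement violates no pair.

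\begin{theorem}\label{embed}
If $b=o(\log n)$, then with high probability $F=G(n,\rho)$ has the following property. For every $n$-vertex template $T$ with all weighted degrees at most $\ell-40b$, some placement of $F$ in $T$ violates at most $n^{2/3}$ pairs.
\end{theorem}

It is essential here that $T$ may depend on $F$. Note also that placing the vertices greedily would only reach weighted degree about $\log n$, half of what we need.

Let us record two consequences of Theorem \ref{main}. For the second one we use the following identity (see Thomason \cite{thom}, and also \cite{mr}). For $0<p<1$, the probability that $G(N,p)$ has no induced $F$ is $\exp\left(-(c_F(p)+o(1))\binom N2\right)$, where
\begin{equation}\label{speed}
c_F(p)=-\log(p(1-p))\cdot\ed_F\left(\frac{\log(1-p)}{\log(p(1-p))}\right).
\end{equation}

\begin{proposition}
Let $0<p_0<1$ be fixed. With high probability $F=G(n,p_0)$ satisfies
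\[\max_p\ed_F(p)=\frac{\ell+O(1)}{n(A+B)},\]
and for every $0<p<1$ it satisfies
\[c_F(p)=\frac{\ell+O(1)}{n}\,\min\left\{\frac{\log(1-p)}{\log(1-p_0)},\frac{\log p}{\log p_0}\right\}.\]
\end{proposition}

\begin{proof}
The largest value of $\min\{p/A,(1-p)/B\}$ is $1/(A+B)$, which gives the first formula. The second follows by substituting Theorem \ref{main} into (\ref{speed}).
\end{proof}

In Section \ref{sec2} we carry out the symmetrization and deduce Theorem \ref{colors} from Theorem \ref{embed}. Section \ref{sec3} deals with stability. Section \ref{sec4}, which does not depend on these two, proves Theorem \ref{embed}. We close with some remarks and questions.

\section{Proof of Theorems \ref{main} and \ref{colors}}\label{sec2}

We start with some notation that is also used in Section \ref{sec4}. We assume that $n$ is large and put
\[a=e^{-b},\qquad D=\ell-40b,\qquad\Delta=\lfloor2e^b\log n\rfloor.\]
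Since $r\ge2$, we have $b\ge\log2$. Since $b=o(\log n)$, we have $\Delta=n^{o(1)}$. The list $[r]$ has weight $0$, and every other list $S$ satisfies
\begin{equation}\label{weights}
a\le1-\rho(S)\le w(S)\le b.
\end{equation}
The \textit{edges} of a template are the pairs whose list is not $[r]$, and we use graph terminology for the graph they form. A template is \textit{light} if all its weighted degrees are at most $D$. By (\ref{weights}), each vertex of a light template has at most $\Delta$ neighbors.

In the three lemmas of this section, $F$ is a fixed coloring with the property in Theorem \ref{embed}. Let
\[t=\lceil n^{2/3}\rceil,\qquad M=n+t(\Delta+1)=n+n^{2/3+o(1)}.\]
The spare vertices allow us to get rid of the violated pairs.

\begin{lemma}\label{fit}
$F$ fits into every light template on $M$ vertices.
\end{lemma}

\begin{proof}
Pick a vertex, remove it together with its neighbors, and repeat this $t$ times. We obtain an independent set $I$ of size $t$, and a set $U$ of $n$ further vertices with no edge between $I$ and $U$. The template induced on $U$ is light, so some placement of $F$ in it violates at most $t$ pairs. Choose one vertex of $F$ from each violated pair, and move the chosen vertices to distinct vertices of $I$. Every pair containing a moved vertex now has list $[r]$, and none of the other pairs is violated.
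\end{proof}

Let $u\ne v$ be vertices of a template $T$. A template $T'$ on the same vertex set is obtained by \textit{symmetrizing $u$ to $v$} if it agrees with $T$ on the pairs not containing $u$, and $T'(uz)=T(vz)$ for each $z\ne u,v$. The list $T'(uv)$ may be arbitrary. A family $\cT$ of templates is \textit{closed} if for every $T\in\cT$ and every $u\ne v$, at least one such $T'$ belongs to $\cT$.

\begin{lemma}\label{symm}
Let $\cT$ be a closed family of templates on $[M]$, and assume that $F$ fits into no member of $\cT$. Then every $T\in\cT$ satisfies
\[w(T)\ge\binom M2\frac{\ell-42b}{n}.\]
\end{lemma}

\begin{proof}
Suppose that $T\in\cT$ has smaller weight. Then a vertex $v$ of minimum weighted degree satisfies
\[d_T(v)\le(M-1)\frac{D-2b}{n}\le D-2b+o(1)\le D-b.\]
If $T$ is not light, take a vertex $u$ with $d_T(u)>D$, and let $T'\in\cT$ be obtained by symmetrizing $u$ to $v$. The pair $uv$ has weight at most $b$ in $T'$, so
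\[w(T')-w(T)=d_{T'}(u)-d_T(u)\le d_T(v)+b-d_T(u)<0.\]
Hence $T'$ is also below the stated bound, and we can repeat the step. The weight decreases each time and $\cT$ is finite, so we arrive at a light member of $\cT$. By Lemma \ref{fit}, $F$ fits into it, a contradiction.
\end{proof}

To obtain a closed family from a sequence of $F$-free colorings, we pass to a limit. Graph limits were applied to edit distance problems in \cite{ls1}. We need the following form of the existence theorem.

\begin{theorem}[Lov\'asz and Szegedy \cite{ls2}, see also {\cite[Section 17.1]{lovasz}}]\label{limit}
Consider a sequence of colorings with a fixed finite color set, whose orders tend to infinity. There are a subsequence and symmetric measurable functions $W_c:[0,1]^2\to[0,1]$, one for each color, with $\sum_cW_c=1$, such that the following holds. For every $k$ and every coloring $H$ of the pairs of $[k]$, the probability that a random sequence of $k$ distinct vertices spans $H$ tends along the subsequence to
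\[\int_{[0,1]^k}\prod_{u<v}W_{H(uv)}(\xi_u,\xi_v)\,d\xi.\]
\end{theorem}

We also use the limit form of the theorem of Chung, Graham and Wilson \cite{cgw}: a symmetric measurable function $[0,1]^2\to[0,1]$ with edge density $p$ and $C_4$-density $p^4$ is equal to $p$ almost everywhere (see \cite{lovasz}).

\begin{lemma}\label{recolor}
Let $G_N$ be a $\bp$-quasirandom sequence, and let $G_N'$ be an $F$-free coloring on $V(G_N)$. Let $z_i(N)$ be the proportion of pairs that have color $i$ in $G_N$ and another color in $G_N'$. Then every subsequence has a further subsequence along which each $z_i(N)$ tends to a limit $z_i$, and there are numbers $\mu(S)\ge0$, indexed by the lists, such that
\[z_i\ge p_i\sum_{S:\,i\notin S}\mu(S)\quad\text{for each }i,\qquad\text{and}\qquad\sum_S\mu(S)w(S)\ge\frac{\ell-42b}{n}.\]
\end{lemma}

\begin{proof}
Give a pair the color $(i,j)$ if it has color $i$ in $G_N$ and color $j$ in $G'_N$. Theorem \ref{limit} gives a subsequence and functions $W_{ij}$. By quasirandomness, $\sum_jW_{ij}=p_i$ almost everywhere. The functions $W'_j=\sum_iW_{ij}$ describe the limit of $G_N'$. Define the list
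\[L(\xi,\zeta)=\{j:W'_j(\xi,\zeta)>0\},\]
and let $\mu(S)$ be the measure of the set of points of $[0,1]^2$ where $L=S$.

We have $z_i=\int\sum_{j\ne i}W_{ij}=\int(p_i-W_{ii})$. The integrand is non-negative almost everywhere, and it equals $p_i$ wherever $i\notin L$. This proves the first inequality.

For $\xi\in[0,1]^M$, let $T_\xi$ be the template on $[M]$ with $T_\xi(uv)=L(\xi_u,\xi_v)$. Let $\cT$ consist of those templates that are equal to $T_\xi$ with positive probability, when $\xi$ is uniformly random.

\begin{claim}
The family $\cT$ is closed, and $F$ fits into none of its members.
\end{claim}

\begin{proof}[Proof of the claim]
Let $T\in\cT$ and $u\ne v$. Let $\xi'$ be the vector of the coordinates other than $\xi_u$ and $\xi_v$. Let $Q(\xi')$ be the set of values of $\xi_v$ for which $T_\xi$ agrees with $T$ on the pairs not containing $u$, and let $h(\xi')$ be the measure of this set. Since $T\in\cT$, we have $\int h>0$, and thus $\int h^2>0$. In other words, with positive probability both $\xi_u$ and $\xi_v$ lie in $Q(\xi')$. In that case $T_\xi$ is obtained from $T$ by symmetrizing $u$ to $v$. There are only finitely many choices for the list of $uv$, so one of these templates belongs to $\cT$.

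Now suppose that a placement $\sigma$ of $F$ in some $T\in\cT$ violates no pair. Then
\[\prod_{uv}W'_{F(uv)}(\xi_{\sigma(u)},\xi_{\sigma(v)})>0\]
whenever $T_\xi=T$, where the product is over the pairs of $V(F)$. So this product has positive integral. The integral is the limiting probability that $n$ random vertices of $G_N'$ span $F$, which is $0$, a contradiction.
\end{proof}

Almost surely $T_\xi\in\cT$, and $\EE\,w(T_\xi)=\binom M2\sum_S\mu(S)w(S)$. The second inequality now follows from Lemma \ref{symm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{colors}]
We begin with the lower bound. By Theorem \ref{embed}, with high probability Lemma \ref{recolor} applies to $F$. Let $G_N$ be $\bp$-quasirandom, and let $G'_N$ be an $F$-free coloring closest to it. Apply the lemma to a subsequence along which $\dist(G_N,F)$ tends to its lower limit. We get
\[\liminf_{N\to\infty}\dist(G_N,F)=\sum_iz_i\ge\sum_S\mu(S)(1-\bp(S))\ge m(\bp)\sum_S\mu(S)w(S)\ge\frac{\ell-42b}{n}\,m(\bp).\]
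The sequence $G(N,\bp)$ is almost surely $\bp$-quasirandom, so Fatou's lemma gives the same bound for $\ed_F(\bp)$.

The upper bound is the usual first moment argument. For a list $S\ne[r]$, let $k=k_S=\lceil(\ell+6b)/w(S)\rceil+1$. By (\ref{weights}), we have $k\ge(\log n)/b\to\infty$ and $k=n^{o(1)}$. The expected number of $k$-sets in $F$ all of whose pairs have colors in $S$ is at most
\[\left(\frac{en}{k}\,e^{-w(S)(k-1)/2}\right)^k\le\left(\frac{e\log n}{k}\,e^{-3b}\right)^k\le\left(ebe^{-3b}\right)^k\le3^{-k}.\]
Thus with high probability there is no such set for any $S$.

Given $\bp$, choose a list $S$ attaining $m(\bp)$, and let $s=\lfloor n/k\rfloor$. Put the vertices of $G(N,\bp)$ into $s$ classes independently and uniformly at random. Whenever a pair inside a class has a color outside $S$, recolor it with a color from $S$. The result is $F$-free, because a copy of $F$ would have at least $k$ vertices in one class. The expected proportion of recolored pairs is $(1-\bp(S))/s$. Finally,
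\[\frac1s\le\frac k{n-k}=\frac{k+o(1)}n\le\frac1n\left(\frac{\ell+6b}{w(S)}+3\right)\le\frac{\ell+9b}{n\,w(S)},\]
which completes the proof.
\end{proof}

For Theorem \ref{main}, take $r=2$, with color 1 for edges and color 2 for non-edges. Let $\rho=(p_0,1-p_0)$ and $\bp=(p,1-p)$. Then $w(\{1\})=B$ and $w(\{2\})=A$, so $m(\bp)=\min\{p/A,(1-p)/B\}$, and Theorem \ref{colors} gives the statement.

\section{Proof of Theorem \ref{stab}}\label{sec3}

We keep the two colors just introduced, and assume that $F$ satisfies the conclusions of Theorems \ref{colors} and \ref{embed}. In the notation of Lemma \ref{recolor}, $x_N=z_1(N)$ and $y_N=z_2(N)$. Apply that lemma to a subsequence attaining the lower limit in the theorem. It gives $z_1\ge p\,\mu(\{2\})$ and $z_2\ge(1-p)\mu(\{1\})$, hence
\[\frac Ap\,z_1+\frac B{1-p}\,z_2\ge A\mu(\{2\})+B\mu(\{1\})\ge\frac{\ell-42b}n.\]
This is the first assertion.

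Now let $p<p^*$, so that $m(\bp)=p/A$ and $\kappa>0$. Multiply the first assertion by $p/A$ and use the upper bound in Theorem \ref{colors}. We obtain
\[\liminf_{N\to\infty}\big(x_N+(1-\kappa)y_N\big)\ge\frac{\ell-42b}{\ell+9b}\,\ed_F(p)\ge\left(1-\frac{51b}\ell\right)\ed_F(p).\]
Comparing this with $x_N+y_N\le(1+\delta)\ed_F(p)$ gives $\kappa\limsup y_N\le(\delta+51b/\ell)\,\ed_F(p)$, as required. \qed

\section{Proof of Theorem \ref{embed}}\label{sec4}

There are $\exp(n^{1+o(1)})$ light templates, so we need a very small failure probability for each of them. We first estimate a second moment by expanding over the components of the overlap of two placements, as in Riordan's work on spanning subgraphs \cite{riordan}. This only gives a success probability of $\exp(-n^{o(1)})$, which we then amplify by a concentration inequality. Amplifying a weak second moment bound in this way is an idea of Frieze \cite{frieze}. To make the amplification strong enough, we use all valid placements at once and show that they are spread evenly over the pairs.

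We use the convex distance inequality. For a point $\omega$ of a finite product probability space and a non-empty event $\cB$, let
\[d(\omega,\cB)=\sup_\alpha\,\min_{\omega'\in\cB}\sum_{f:\,\omega_f\ne\omega'_f}\alpha_f,\]
where $\alpha$ runs over the non-negative vectors of Euclidean norm at most $1$.

\begin{theorem}[Talagrand \cite{tal}]\label{talag}
For every $s\ge0$ we have $\PP(\cB)\cdot\PP(d(\omega,\cB)\ge s)\le e^{-s^2/4}$.
\end{theorem}

Fix a light template $T$ on $[n]$, and let $E(T)$ be its set of edges. All the estimates below are uniform in $T$. Call a placement \textit{valid} if it violates no pair of $F$, and let $Z$ be the number of valid placements. Then $\EE Z=n!\,e^{-w(T)}$. For placements $\sigma$ and $\tau$, let $\ov(\sigma,\tau)$ be the number of pairs of $V(F)$ that both of them map to edges of $T$. Define
\[Y=\frac1{(\EE Z)^2}\sum_{\sigma,\tau\text{ valid}}e^{\ov(\sigma,\tau)/\Delta}.\]

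\begin{lemma}\label{second}
There is $\Lambda=n^{o(1)}$, not depending on $T$, such that $\EE Y\le e^\Lambda$.
\end{lemma}

\begin{proof}
For $f\in E(T)$, let $w'(f)=w(T(f))+1/\Delta$. Then $a\le w'(f)\le b+1\le3b$, and the sum of $w'$ over the edges at any vertex is at most $D+1$. For a vertex set $U$, let $w'(U)$ be the sum of $w'$ over the edges inside $U$.

Consider two placements $\sigma,\tau$, and a pair of $V(F)$ to which they assign the lists $S$ and $S'$. This pair contributes the factor $\rho(S\cap S')/(\rho(S)\rho(S'))$ to the ratio
\[\frac{\PP(\sigma\text{ and }\tau\text{ are valid})}{\PP(\sigma\text{ is valid})\,\PP(\tau\text{ is valid})}.\]
The factor is $1$ if $S=[r]$ or $S'=[r]$, and it is at most $e^{w(S)}$ otherwise. When $\sigma$ and $\tau$ are uniformly random, $\pi=\tau\sigma^{-1}$ is a uniformly random permutation of $V(T)$. Writing $\lambda_f=e^{w'(f)}-1$, we get
\begin{equation}\label{expand}
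\EE Y\le\EE_\pi\prod_{\substack{f\in E(T)\\ \pi(f)\in E(T)}}(1+\lambda_f)=\sum_{J\subseteq E(T)}\PP\big(\pi(J)\subseteq E(T)\big)\prod_{f\in J}\lambda_f.
\end{equation}

View $J$ as a graph without isolated vertices. Let its components have orders $j_1,\dots,j_k$, with sum $h$. By following a spanning tree in each component, we see that at most $\prod_in\Delta^{j_i-1}$ injections $V(J)\to V(T)$ map $J$ into $E(T)$. Each of them is the restriction of $\pi$ with probability $1/(n(n-1)\cdots(n-h+1))\le(e/n)^h$. Therefore
\[\PP\big(\pi(J)\subseteq E(T)\big)\le\prod_{i=1}^kn\left(\frac{e\Delta}n\right)^{j_i}.\]
For a non-empty connected $J$, put $y_J=n(e\Delta/n)^{|V(J)|}\prod_{f\in J}\lambda_f$. Every edge set is determined by its components, so (\ref{expand}) is at most $\prod_J(1+y_J)\le\exp(\sum_Jy_J)$, with $J$ running over the non-empty connected edge sets. The sum of $\prod_{f\in J}\lambda_f$ over all edge sets $J$ inside a vertex set $U$ is $e^{w'(U)}$. Grouping by $U=V(J)$, we obtain
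\[\log\EE Y\le\sum_{j\ge2}s_j,\qquad\text{where}\quad s_j=n\left(\frac{e\Delta}n\right)^j\sum_{\substack{|U|=j\\ U\text{ connected}}}e^{w'(U)}.\]
Let $j_0=(\log n)/(6b)$, which tends to infinity. We consider three ranges of $j$.

\vskip3mm

\textbf{Case 1.} $j=2$. There are at most $n\Delta$ edges, so $s_2\le e^2\Delta^3e^{3b}=n^{o(1)}$.

\vskip3mm

\textbf{Case 2.} $3\le j\le j_0$. A connected set of size $j$ is the vertex set of a walk of length $2(j-1)$, so there are at most $n\Delta^{2j}$ such sets. Each of them satisfies $e^{w'(U)}\le e^{3bj^2/2}\le n^{j/4}$. Thus
\[s_j\le n^2\left(e\Delta^3n^{-3/4}\right)^j\le n^{2-2j/3},\]
and these terms add up to at most $2$.

\vskip3mm

\textbf{Case 3.} $j>j_0$. Let $\partial U$ be the set of vertices outside $U$ that have a neighbor in $U$. Summing the degree bound over the vertices of $U$ gives $2w'(U)+a|\partial U|\le j(D+1)$. Hence
\[e^{w'(U)}\le e^{j(D+1)/2}\,e^{-a|\partial U|/2}.\]
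To sum the last factor, we use the standard percolation argument for counting lattice animals (see \cite{kesten}). Keep each vertex independently with probability $\theta=1-e^{-a/2}\ge a/4$. A connected set $U$ of size $j$ is a component of the graph induced on the kept vertices with probability $\theta^je^{-a|\partial U|/2}$. There are never more than $n$ components, so
\[\sum_{\substack{|U|=j\\ U\text{ connected}}}e^{-a|\partial U|/2}\le n\theta^{-j}.\]
It follows that $s_j\le n^2\beta^j$, where $\beta=e\Delta e^{(D+1)/2}/(\theta n)$. We have $e^{D/2}=e^{-20b}n/\log n$, $\Delta\le2e^b\log n$ and $1/\theta\le4e^b$. Since $8e^{3/2}<2^6\le e^{6b}$, this gives
\[\beta\le8e^{3/2}e^{-18b}\le e^{-12b}.\]
In particular $\beta\le1/2$ and $\beta^{j_0}\le n^{-2}$, so the terms with $j>j_0$ add up to at most $2$.

\vskip3mm

Altogether, we may take $\Lambda=e^2\Delta^3e^{3b}+4$.
\end{proof}

Assume that $Z>0$. For a pair $f$ of vertices of $F$, let $\alpha_f$ be the proportion of the valid placements that map $f$ to an edge of $T$. Then $\sum_f\alpha_f^2$ is the average of $\ov(\sigma,\tau)$ over all ordered pairs of valid placements.

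\begin{lemma}\label{spread}
Let $R=\Delta(2\Lambda+\log32)=n^{o(1)}$. With probability at least $e^{-\Lambda}/8$, we have $Z>0$ and $\sum_f\alpha_f^2\le R$.
\end{lemma}

\begin{proof}
Let $X=Z/\EE Z$. As $X^2\le Y$, Lemma \ref{second} and the Paley--Zygmund inequality give $\PP(X\ge1/2)\ge e^{-\Lambda}/4$. Markov's inequality gives $\PP(Y>8e^{2\Lambda})\le e^{-\Lambda}/8$. So with probability at least $e^{-\Lambda}/8$, we have $Z>0$ and $Y/X^2\le32e^{2\Lambda}$. The ratio $Y/X^2$ is the average of $e^{\ov(\sigma,\tau)/\Delta}$ over all ordered pairs of valid placements. By Jensen's inequality, the average of $\ov(\sigma,\tau)$ is then at most $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Let $\cB_T$ be the set of colorings of the pairs of $V(F)$ for which every placement in $T$ violates more than $n^{2/3}$ pairs. We bound $\PP(\cB_T)$, and we may assume that $\cB_T$ is non-empty.

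Let $F$ be a coloring satisfying the conclusion of Lemma \ref{spread}, and let $F'\in\cB_T$. Take a placement $\sigma$ that is valid for $F$. It violates more than $n^{2/3}$ pairs of $F'$. Each of these pairs is mapped by $\sigma$ to an edge of $T$, and has different colors in $F$ and $F'$. Averaging over $\sigma$, we obtain
\[\sum_{f:\,F(f)\ne F'(f)}\alpha_f\ge n^{2/3}.\]
The vector $\alpha$ depends on $F$ but not on $F'$, and its norm is at most $\sqrt R$. Hence $d(F,\cB_T)\ge n^{2/3}/\sqrt R$. By Lemma \ref{spread} and Theorem \ref{talag},
\[\PP(\cB_T)\le8e^\Lambda\exp\left(-\frac{n^{4/3}}{4R}\right)=\exp\left(-n^{4/3-o(1)}\right).\]

A light template on $[n]$ is described by giving, for each vertex, at most $\Delta$ neighbors together with the corresponding lists. So there are at most $(2^rn)^{\Delta n}=\exp(n^{1+o(1)})$ light templates. By the union bound, with high probability $F$ belongs to none of the sets $\cB_T$.
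\end{proof}

\section{Concluding remarks}

The assumption $b=o(\log n)$ cannot be weakened to $b=O(\log n)$ in the leading term of Theorem \ref{main}. Let $p_0=n^{-c}$ with $0<c<1$ fixed. The first moment method shows that with high probability the independence number of $F$ is at most $(2(1-c)+o(1))(\log n)/p_0$. For $0<p\le p^*$, the bound $\ed_F(p)\le p/(\chi(F)-1)$ is then smaller than the right-hand side of (\ref{conj}) by a factor of $1-c+o(1)$. It would be interesting to find the formula for such sparse graphs.

We made no attempt to optimize the constants $42$ and $9$. For fixed $p_0$, we do not know the bounded term that follows $2\log n-2\log\log n$. In particular, we do not know whether the two obvious ways of editing remain optimal to this precision, or whether more complicated schemes gain near $p^*$.

Theorem \ref{embed} allows a few violated pairs. This does no harm here, since a closed family provides spare vertices. It is natural to ask whether the violations can be avoided altogether. For example, does $G(n,1/2)$ with high probability contain every $n$-vertex graph of maximum degree at most $2\log_2n-2\log_2\log_2n-C$, for some constant $C$? Theorem \ref{embed} shows that it contains each of them after the removal of at most $n^{2/3}$ edges.

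\end{document}
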